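\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\fg{\mathfrak g}
\def\sL{\mathscr L}
\def\tr{{\rm Tr}}
\def\id{{\rm I}}
\def\Op{{\rm Op}}
\def\Diff{{\rm Diff}}
\def\RepG{{\rm Rep}(G)}
\def\Gh{{\widehat G}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[The calculi on a compact Lie group from one estimate]
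{The pseudo-differential calculi on a compact Lie group\\ from one diagonal estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Fischer's theorem that, on a compact Lie group, the operators with matrix-valued symbols of type $(\rho,\delta)$, $0\leq\delta\leq\rho\leq1$, $\delta\neq1$, form a pseudo-differential calculus, equal to H\"ormander's when the latter is defined. The proof rests on one elementary estimate for the operator $f\mapsto (B_xf)(x)$ attached to a family of operators $B_z$. Applied to frozen symbols, this estimate gives boundedness on Sobolev spaces. Applied to the translates of an operator, it gives the commutator characterisation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A compact Lie group $G$ carries two notions of pseudo-differential operator. One is H\"ormander's, which uses charts. The other uses the group Fourier transform and assigns to each operator a global matrix-valued symbol. This second quantisation goes back to Taylor \cite{taylor84} and was developed by Ruzhansky and Turunen \cite{RT}. For type $(1,0)$, the two notions were identified by Ruzhansky, Turunen and Wirth \cite{RTW}. Fischer \cite{fischer} then defined symbol classes of every type $(\rho,\delta)$ through tensor products of representations, and proved the theorem recalled below. Our purpose is to give a much shorter proof of that theorem.

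We take the meaning of the word `calculus' from \cite{fischer}.

\begin{definition}
\label{def_calculus}
Fr\'echet spaces $\Psi^m$, $m\in\bR$, of continuous operators on $\cD(G)=C^\infty(G)$ form a \emph{pseudo-differential calculus} if:
\begin{enumerate}
\item $\Psi^m$ is continuously included in $\Psi^{m'}$ for $m\leq m'$;
\item composition maps $\Psi^{m_1}\times\Psi^{m_2}$ continuously to $\Psi^{m_1+m_2}$;
\item the formal adjoint maps $\Psi^m$ continuously to itself;
\item differential operators of order $k$ belong to $\Psi^k$;
\item $\Psi^m$ is continuously included in $\sL(H^{s},H^{s-m})$ for every $s\in\bR$.
\end{enumerate}
\end{definition}

We write $\Psi^m_{\rho,\delta}(G)$ for the intrinsic classes and $\Psi^m_{\rho,\delta}(G,loc)$ for the H\"ormander classes. Both are defined in Section \ref{sec_def}.

\begin{theorem}[Fischer]
\label{thm_main}
Let $0\leq\delta\leq\rho\leq1$ and $\delta\neq1$.
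\begin{enumerate}
\item The spaces $\Psi^m_{\rho,\delta}(G)$, $m\in\bR$, form a pseudo-differential calculus.
\item If $\rho\geq1-\delta$, then $\Psi^m_{\rho,\delta}(G)=\Psi^m_{\rho,\delta}(G,loc)$ for every $m\in\bR$.
\end{enumerate}
\end{theorem}

In \cite{fischer}, Part 2 carries the further hypothesis $\rho>\delta$, which we shall not need.

The original proof starts from a theorem on spectral multipliers, obtained from Gaussian bounds for the heat kernel, finite propagation speed and the Cotlar--Stein lemma. It also requires a comparison of different systems of difference operators. Estimates for kernels come next, then separate dyadic arguments for adjoints, for products and for $L^2$-boundedness, the last of which uses a bilinear estimate based on highest weights. A commutator characterisation and Beals' theorem on $\bR^n$ \cite{beals} finish the proof. The later treatments known to us either quote the theorem, as in \cite{shao}, or extend it to other settings by way of kernel estimates, as in \cite{CR,DFP}.

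\medskip

We use none of these results. Our starting point is the class $\cC^m$ of operators whose iterated commutators with functions and vector fields have the expected Sobolev orders. Properties (1)--(5) hold for these classes by little more than the Leibniz rule, so the task is to prove that $\Psi^m_{\rho,\delta}(G)=\cC^m$. We observe that the two inclusions are instances of the same estimate. Given a family of operators $B=(B_z)_{z\in G}$, define its \emph{diagonal} by
$$
B^\flat f(x):=(B_xf)(x).
$$
An operator $T$ is the diagonal of the family of Fourier multipliers obtained by freezing its symbol. Conversely, each of these multipliers is the diagonal of a family of translates of $T$. It is therefore enough to show that taking the diagonal preserves the order. This is Proposition \ref{prop_diag}, and its proof needs only a rescaled Sobolev inequality, Taylor's formula for a polynomial and a geometric series. Part 2 of the theorem then follows by comparing $G$ with a torus. The only background is the Peter--Weyl theorem and the basic theory of Sobolev spaces; no theorem on Euclidean pseudo-differential operators is assumed.

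Several ingredients are borrowed. Describing pseudo-differential operators by commutators is Beals' idea \cite{beals}, and describing them by their orbits under conjugation is Cordes' \cite{cordes}; see \cite{CM16} for the torus. Formulae relating commutators to difference operators appear in \cite{fischer}. Freezing the symbol and applying the Sobolev inequality in the frozen variable is how $L^2$-boundedness is proved for $\delta=0$ in \cite[Theorem 10.5.5]{RT}. Working at the scale $R^{-\delta}$ for frequencies of size $R$ is customary in proofs of the Calder\'on--Vaillancourt theorem \cite{CV}, see \cite{CoM} and \cite[Chapter VII]{stein}. The summation for $s>0$ in Section \ref{subsec_sum} is the one used for operators of type $(1,1)$ \cite{meyer}. The integral formula in Lemma \ref{lem_smooth_comm} is familiar from the theory of derivations \cite[Section 3.2]{BR}. The comparison between $\bT^n$ and $\bR^n$, which we reprove in Lemma \ref{lem_torus}, goes back to McLean \cite{mclean} and was treated with commutators by Turunen \cite{turunen}. What we believe to be new is the diagonal estimate for families that need not commute with translations, and its use in both directions. We do not recover the kernel estimates, asymptotic expansions and multiplier results of \cite{fischer}, which are not part of Theorem \ref{thm_main}.

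\medskip

Sections \ref{sec_prelim} and \ref{sec_def} contain the background and the definitions, and Section \ref{sec_first} the algebraic part of the argument. The diagonal estimate is proved in Section \ref{sec_diag}. Parts 1 and 2 of Theorem \ref{thm_main} are deduced in Sections \ref{sec_calculus} and \ref{sec_hormander} respectively.

\medskip

\noindent\textbf{Notation:}
$\bN_0=\{0,1,2,\ldots\}$. The space of bounded operators from $E$ to $F$ is $\sL(E,F)$, and $\|\cdot\|$ without a subscript is the operator norm of a matrix. A function is identified with the operator of multiplication by it. The numbers $\rho,\delta$ are fixed as in the first sentence of Theorem \ref{thm_main} and are usually dropped from the notation.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Vector fields}

As in \cite{fischer}, $G$ is a connected compact Lie group. It has dimension $n\geq 1$ and is equipped with its Haar probability measure. An element $Y$ of the Lie algebra $\fg$ always acts as the \emph{right-invariant} vector field
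$$
Yf(x)=\partial_{t=0}f(\exp(tY)x).
$$
We fix a basis $Y_1,\ldots,Y_n$ of $\fg$, orthonormal for an ${\rm Ad}$-invariant inner product, and put $Y^\beta=Y_1^{\beta_1}\cdots Y_n^{\beta_n}$. The $Y^\beta$ with $|\beta|\leq k$ generate the $\cD(G)$-module $\Diff^k$ of differential operators of order at most $k$.

\subsection{Representations}

Let $\RepG$ be the collection of finite-dimensional unitary representations of $G$, viewed as matrix-valued functions, and let $\Gh$ be the unitary dual. A representation $\pi$ acts on a space $\cH_\pi$ of dimension $d_\pi$, and $\widehat f(\pi)=\int_G f(x)\pi(x)^*dx$. The entries of all representations span an algebra $\cR$, denoted by $L^2_{\rm finite}(G)$ in \cite{fischer}. It is dense in $\cD(G)$ and stable under complex conjugation, translations and $\fg$.

Using a faithful representation, we regard $G$ as a submanifold of a space of matrices. We identify that space, with its Hilbert--Schmidt norm, with a Euclidean space $\bR^N$. The coordinate functions $q_1,\ldots,q_N$ then belong to $\cR$, and the distance $|x-z|$ on $G$ is bi-invariant.

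\begin{lemma}
\label{lem_scale}
Uniformly in $r\in(0,1]$, $x\in G$ and $u\in\cD(G)$, we have
\begin{gather}
|u(x)|^2\lesssim r^{-n}\sum_{|\beta|\leq n}r^{2|\beta|}\int_{|z-x|<r}|Y^\beta u(z)|^2dz,
\label{eq_sob}\\
\int_G\big(1+r^{-2}|x-z|^2\big)^{-2n}dz\lesssim r^n.
\label{eq_vol}
\end{gather}
\end{lemma}

\begin{proof}
After a right translation, $x$ is the neutral element. In a small chart centred there, $|z-x|$ is comparable to the Euclidean norm. The embedding $H^n\subset L^\infty$ for the unit ball of $\bR^n$, rescaled to a ball of radius comparable to $r$, gives \eqref{eq_sob}. A ball of radius $t$ in $G$ has measure $\lesssim t^n$, so the integral in \eqref{eq_vol} is $\lesssim\sum_{k\geq0}(2^kr)^n2^{-4nk}\lesssim r^n$.
\end{proof}

\subsection{The Laplace--Beltrami operator}

Let $\cL=-\sum_jY_j^2$ and $\Lambda=(\id+\cL)^{1/2}$. On the entries of $\pi\in\Gh$, the operator $\cL$ acts by a scalar $\lambda_\pi$, so $\Lambda$ acts by $\jp\pi:=(1+\lambda_\pi)^{1/2}$. The norms $\|f\|_{H^s}=\|\Lambda^sf\|_{L^2}$ define the same Sobolev spaces as charts do, see \cite[Chapters 4 and 5]{taylorPDE}. In particular, $\cD(G)=\cap_sH^s$ topologically, and $\|f\|_{H^k}$ is equivalent to $\sum_{|\beta|\leq k}\|Y^\beta f\|_{L^2}$ for $k\in\bN_0$.

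We denote by $\cO^m$ the space of linear maps $T:\cD(G)\to\cD(G)$ for which all the seminorms $\|T\|_{\sL(H^{s+m},H^s)}$, $s\in\bR$, are finite. Orders add under composition, and $\Diff^k\subset\cO^k$. By the duality between $H^s$ and $H^{-s}$, the formal adjoint acts continuously on $\cO^m$.

\section{The symbolic calculus}
\label{sec_def}

\subsection{Symbols and quantisation}

A \emph{symbol} $\sigma$ assigns to each $(x,\pi)\in G\times\Gh$ a linear map $\sigma(x,\pi)$ of $\cH_\pi$. All our symbols are smooth in $x$. They are extended to $\pi\in\RepG$ so as to respect direct sums and unitary equivalence. The associated operator is
$$
\Op(\sigma)f(x)=\sum_{\pi\in\Gh}d_\pi\tr\big(\pi(x)\sigma(x,\pi)\widehat f(\pi)\big),\qquad f\in\cR.
$$
By Schur orthogonality, $\Op$ is a bijection from symbols onto linear maps $T:\cR\to\cD(G)$. Its inverse is given by
\begin{equation}
\label{eq_symbol}
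\sigma_T(x,\pi)=\pi(x)^*(T\pi)(x),\qquad\pi\in\RepG,
\end{equation}
where $T$ acts on each entry of $\pi$. If $\sigma$ does not depend on $x$, then $\Op(\sigma)$ is a Fourier multiplier, and the Plancherel formula gives
\begin{equation}
\label{eq_plancherel}
\|\Op(\sigma)\|_{\sL(H^{s+m},H^s)}=\sup_{\pi\in\Gh}\jp\pi^{-m}\|\sigma(\pi)\|,\qquad s,m\in\bR.
\end{equation}

\subsection{Difference operators and symbol classes}

The \emph{difference operator} attached to $\tau\in\RepG$ is
$$
\Delta_\tau\sigma(x,\pi)=\sigma(x,\tau\otimes\pi)-\sigma(x,\id_{\cH_\tau}\otimes\pi),\qquad\pi\in\RepG.
$$
Iterating this formula defines $\Delta_{\tau_1}\cdots\Delta_{\tau_a}\sigma(x,\pi)$, a linear map on the tensor product of $\cH_{\tau_1},\ldots,\cH_{\tau_a}$ and $\cH_\pi$.

\begin{definition}[\cite{fischer}]
\label{def_S}
The Fr\'echet space $S^m=S^m_{\rho,\delta}(G)$ consists of the symbols for which the seminorms
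\begin{equation}
\label{eq_seminorms}
\sup_{(x,\pi)\in G\times\Gh}\jp\pi^{-m+\rho a-\delta b}\,\|D_x\Delta_{\tau_1}\cdots\Delta_{\tau_a}\sigma(x,\pi)\|
\end{equation}
are finite for all $a,b\in\bN_0$, $\tau_1,\ldots,\tau_a\in\RepG$ and $D\in\Diff^b$. The space $\Psi^m=\Psi^m_{\rho,\delta}(G)$ is $\Op(S^m)$, with the topology of $S^m$.
\end{definition}

Since $\delta\geq0$, it suffices to take $D=Y^\beta$ and $b=|\beta|$; monomials in left-invariant fields would do equally well. It also suffices to take fundamental representations, see Remark \ref{rem_fund}.

We next recall the local classes. The space $\Psi^m_{\rho,\delta}(\bR^n)$ consists of the operators
$$
a(x,D)f(x)=(2\pi)^{-n}\int_{\bR^n}e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)d\xi
$$
whose symbols satisfy, for all $\alpha,\beta\in\bN_0^n$,
\begin{equation}
\label{eq_euclid}
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\leq C_{\alpha,\beta}(1+|\xi|)^{m-\rho|\alpha|+\delta|\beta|}.
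\end{equation}
A linear map $T:\cD(G)\to\cD'(G)$ belongs to $\Psi^m_{\rho,\delta}(G,loc)$ if, for every chart $U$ and all $\phi,\psi\in C_c^\infty(U)$, the operator $\phi T\psi$ read in the chart belongs to $\Psi^m_{\rho,\delta}(\bR^n)$. As usual, $U$ need not be connected.

\subsection{The main result}

For a function $q$ and a vector field $V$, we put
$$
L_qT=Tq-qT,\qquad M_VT=VT-TV.
$$
A \emph{word} $W$ is a finite, possibly empty, composition of the operations $L_q$, $q\in\cR$, and $M_Y$, $Y\in\fg$, in any order. If it has $a$ letters of the first kind and $b$ of the second, its \emph{degree} is $[W]:=-\rho a+\delta b$.

\begin{definition}
The space $\cC^m$ consists of the operators $T\in\cO^m$ such that $WT\in\cO^{m+[W]}$ for every word $W$. Its seminorms are those of the operators $WT$ in $\cO^{m+[W]}$.
\end{definition}

Theorem \ref{thm_main} will be derived from the following statement.

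\begin{theorem}
\label{thm_comm}
For every $m\in\bR$, each operator in $\Psi^m$ extends continuously to $\cD(G)$, and $\Psi^m=\cC^m$ as topological vector spaces.
\end{theorem}

In \cite{fischer}, a characterisation of this kind is reached after the calculus has been built. Here it is proved first, in Section \ref{sec_calculus}, from the results of the next two sections.

\section{First properties}
\label{sec_first}

\subsection{The commutator classes}

The definition shows at once that the inclusions $\cC^m\subset\cC^{m'}\subset\cO^{m'}$, for $m\leq m'$, and the maps $W:\cC^m\to\cC^{m+[W]}$ are continuous. We write $U_gf(x)=f(g^{-1}x)$ for the left translations.

\begin{lemma}
\label{lem_C}
\begin{enumerate}
\item Composition $\cC^{m_1}\times\cC^{m_2}\to\cC^{m_1+m_2}$ and the adjoint $\cC^m\to\cC^m$ are well defined and continuous.
\item We have $\Diff^k\subset\cC^k$ and $\Lambda^{-2}\in\cC^{-2}$.
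\item The maps $T\mapsto U_gTU_g^{-1}$, $g\in G$, are equicontinuous on $\cC^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each letter is a derivation. Hence $W(T_1T_2)$ is a finite sum of products $(W_1T_1)(W_2T_2)$ with $[W_1]+[W_2]=[W]$. For the adjoint, use $L_q(T^*)=-(L_{\bar q}T)^*$ and $M_Y(T^*)=(M_YT)^*$.

(2) The letter $L_q$ lowers the order of a differential operator by $1\geq\rho$, and $M_Y$ does not raise it. Thus $\Diff^k\subset\cC^k$. Any letter $d$ satisfies $d(\Lambda^{-2})=-\Lambda^{-2}d(\Lambda^2)\Lambda^{-2}$. By induction, $W(\Lambda^{-2})$ is a finite sum of terms
$$
\pm\Lambda^{-2}\,W_1(\Lambda^2)\,\Lambda^{-2}\cdots W_k(\Lambda^2)\,\Lambda^{-2},\qquad [W_1]+\cdots+[W_k]=[W].
$$
As $\Lambda^2\in\cC^2$, these terms lie in $\cO^{-2+[W]}$.

(3) We have $W(U_gTU_g^{-1})=U_g(W_gT)U_g^{-1}$, where $W_g$ is obtained from $W$ by replacing each $q$ with $q(g\,\cdot)\in\cR$ and each $Y$ with $U_g^{-1}YU_g\in\fg$. As $g$ varies, these stay in bounded subsets of finite-dimensional spaces. So $W_g$ is a combination, with bounded coefficients, of finitely many fixed words of degree $[W]$. Finally, $U_g$ is an isometry of every $H^s$.
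\end{proof}

\subsection{Commutators and symbols}

We view $\Delta_\tau\sigma(x,\pi)$ as a $d_\tau\times d_\tau$ array of blocks $\Delta^\tau_{ij}\sigma(x,\pi)$, each acting on $\cH_\pi$.

\begin{lemma}
\label{lem_dict}
If $\sigma$ is a symbol, then so is each $\Delta^\tau_{ij}\sigma$. On $\cR$, we have
\begin{align}
\Op(\Delta^\tau_{ij}\sigma)&=\sum_k\overline{\tau_{ki}}\;L_{\tau_{kj}}\Op(\sigma),\label{eq_D}\\
L_{\tau_{ij}}\Op(\sigma)&=\sum_k\tau_{ik}\,\Op(\Delta^\tau_{kj}\sigma),\label{eq_L}\\
M_Y\Op(\sigma)&=\Op(Y_x\sigma),\qquad Y\in\fg.\label{eq_M}
\end{align}
\end{lemma}

\begin{proof}
Let $T=\Op(\sigma)$ and $\pi\in\RepG$. By \eqref{eq_symbol}, the $(i,j)$ block of $\sigma(\cdot,\tau\otimes\pi)$ is $\sum_k\overline{\tau_{ki}}\,\pi^*T(\tau_{kj}\pi)$. As $\tau$ is unitary, that of $\sigma(\cdot,\id_{\cH_\tau}\otimes\pi)$ is $\sum_k\overline{\tau_{ki}}\tau_{kj}\,\pi^*T\pi$. Their difference is the symbol of the right-hand side of \eqref{eq_D}. Multiplying by the matrix $\tau$ turns \eqref{eq_D} into \eqref{eq_L}. Lastly, $Y\pi=c\,\pi$ for a constant matrix $c$, whence $(M_YT)\pi=Y(\pi\sigma)-c\,\pi\sigma=\pi\,Y\sigma$.
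\end{proof}

The blocks of $\Delta_{\tau_1}\cdots\Delta_{\tau_a}\sigma$ are the symbols $\Delta^{\tau_1}_{i_1j_1}\cdots\Delta^{\tau_a}_{i_aj_a}\sigma$, and their number does not depend on $\pi$. They may therefore be used in \eqref{eq_seminorms} in place of the whole matrix. It follows that the maps
\begin{equation}
\label{eq_maps}
\Delta^\tau_{ij}:S^m\to S^{m-\rho},\qquad Y_x:S^m\to S^{m+\delta},\qquad \phi(x)\,\cdot:S^m\to S^m
\end{equation}
are continuous, where $\phi\in\cD(G)$.

\begin{remark}
\label{rem_fund}
In \cite{fischer}, the topology of $S^m$ is described using only a finite set of \emph{fundamental} representations, whose tensor products contain every irreducible one. This gives the same space and topology. Indeed, $\Delta^\tau_{ij}+\delta_{ij}$ extracts a block of $\sigma(x,\tau\otimes\pi)$, so
$$
\Delta^{\tau\otimes\tau'}_{(i,i'),(j,j')}=(\Delta^{\tau'}_{i'j'}+\delta_{i'j'})(\Delta^\tau_{ij}+\delta_{ij})-\delta_{ij}\delta_{i'j'}.
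$$
The block operators of a direct sum or of a subrepresentation are linear combinations of the original ones. Hence every $\Delta^\tau_{ij}$ is a polynomial without constant term in the fundamental ones. This suffices because $\rho\geq0$.
\end{remark}

\section{Boundedness on Sobolev spaces}
\label{sec_diag}

This section contains the one analytic estimate of the paper.

\subsection{Families and their diagonals}

A \emph{family} is a collection $B=(B_z)_{z\in G}$ of linear maps $\cD(G)\to\cD(G)$ such that $(z,x)\mapsto B_zf(x)$ is smooth for every $f\in\cD(G)$. Its \emph{diagonal} is the operator $B^\flat f(x)=(B_xf)(x)$ on $\cD(G)$. Commutators, and products with a fixed operator, are taken for each $z$ separately. We can also differentiate in the parameter:
$$
(\partial_YB)_zf(x):=Y_z\{B_zf(x)\},\qquad Y\in\fg.
$$
For families, words are formed from the letters $L_q$, $q\in\cR$, of degree $-\rho$, and $\partial_Y$, $Y\in\fg$, of degree $\delta$.

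\begin{definition}
The space $\cF^m$ consists of the families for which the seminorms
$$
\sup_{z\in G}\|(WB)_z\|_{\sL(H^{s+m+[W]},H^s)}
$$
are finite for all $s\in\bR$ and all such words $W$.
\end{definition}

\begin{proposition}
\label{prop_diag}
For every $m\in\bR$, the map $B\mapsto B^\flat$ is continuous from $\cF^m$ to $\cO^m$.
\end{proposition}

We record two simple facts before the proof. First, for $T\in\cC^{m'}$, the maps $B\mapsto TB$ and $B\mapsto BT$ are continuous from $\cF^m$ to $\cF^{m+m'}$. This holds because $L_q$ is a derivation and $\partial_Y$ commutes with both maps. Secondly, the definition of the diagonal and the chain rule give
\begin{equation}
\label{eq_chain}
B^\flat T=(BT)^\flat,\qquad Y\,B^\flat=(YB+\partial_YB)^\flat.
\end{equation}
Below, $p$ denotes a continuous seminorm on $\cF^m$. It may change from line to line, but it never depends on the function $f$ or on the frequency parameters $R,i,j$.

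\subsection{Functions with bounded spectrum}

\begin{lemma}
\label{lem_band}
Let $m\geq2n$, $B\in\cF^m$ and $R\geq1$. If $f\in\cR$ satisfies $\widehat f(\pi)=0$ whenever $\jp\pi>R$, then
$$
\|B^\flat f\|_{L^2}\leq p(B)R^m\|f\|_{L^2}.
$$
\end{lemma}

\begin{proof}
Let $r=R^{-\delta}$. For $z\in G$, we localise $f$ near $z$ by setting
$$
w_z(x)=\big(1+r^{-2}|x-z|^2\big)^n,\qquad f_z=f/w_z.
$$

\textbf{Step 1:} For each $t\geq0$, we claim that
\begin{equation}
\label{eq_pieces}
r^{-n}\int_GR^{-2t}\|f_z\|_{H^t}^2\,dz\lesssim\|f\|_{L^2}^2.
\end{equation}
Since $(\jp\pi/R)^{2t}\leq1+(\jp\pi/R)^{2k}$ for $k\geq t$, we may assume $t=k\in\bN_0$. We have $|Y^\gamma(1/w_z)|\lesssim r^{-|\gamma|}/w_z\leq R^{|\gamma|}/w_z$. The Leibniz rule and \eqref{eq_vol} therefore bound the left-hand side by a constant times $\sum_{l\leq k}R^{-2l}\|f\|^2_{H^l}$. As $\|f\|_{H^l}\leq R^l\|f\|_{L^2}$, the claim follows.

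\textbf{Step 2:} Let $C$ be any linear operator on $\cD(G)$. We have $Cq_k=q_kC+L_{q_k}C$, and the operations $C\mapsto q_kC$ and $C\mapsto L_{q_l}C$ all commute. Now $w_z$ is a polynomial of degree $2n$ in the coordinates $q_1,\ldots,q_N$. Taylor's formula thus gives the exact identity
$$
Cw_z=\sum_{|\alpha|\leq2n}\frac1{\alpha!}\,w_z^{(\alpha)}\,L^\alpha C,\qquad L^\alpha:=L_{q_1}^{\alpha_1}\cdots L_{q_N}^{\alpha_N},
$$
where the $w_z^{(\alpha)}$ are the partial derivatives of $w_z$ in $\bR^N$. By scaling, $|w_z^{(\alpha)}(x)|\lesssim r^{-|\alpha|}$ when $|x-z|<r$. Applying the identity to $f_z$, we get
\begin{equation}
\label{eq_local}
|Cf(x)|\lesssim\sum_{|\alpha|\leq2n}r^{-|\alpha|}\,|(L^\alpha C)f_z(x)|\qquad\mbox{if }|x-z|<r.
\end{equation}

\textbf{Step 3:} Put $\partial^\beta=\partial_{Y_1}^{\beta_1}\cdots\partial_{Y_n}^{\beta_n}$. For fixed $x$, apply \eqref{eq_sob} to $u(z)=B_zf(x)$, and then \eqref{eq_local} to $C=(\partial^\beta B)_z$. Dropping the constraint $|x-z|<r$ and integrating in $x$, we obtain
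$$
\|B^\flat f\|_{L^2}^2\lesssim\sum_{|\alpha|\leq2n,\ |\beta|\leq n}r^{-n}\int_Gr^{2(|\beta|-|\alpha|)}\,\|(L^\alpha\partial^\beta B)_zf_z\|_{L^2}^2\,dz.
$$
Consider one term, and let $t=m+\delta(|\beta|-|\alpha|)$. Then $r^{|\beta|-|\alpha|}=R^{m-t}$, and $t\geq0$ because $m\geq2n$. Since $\delta\leq\rho$, we also have $m-\rho|\alpha|+\delta|\beta|\leq t$, so that
$$
\|(L^\alpha\partial^\beta B)_zf_z\|_{L^2}\leq p(B)\|f_z\|_{H^t}.
$$
By \eqref{eq_pieces}, the term is at most $p(B)^2R^{2m}\|f\|_{L^2}^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_diag}}
\label{subsec_sum}

We must show that, for all $s,m\in\bR$,
\begin{equation}
\label{eq_goal}
\|B^\flat f\|_{H^s}\leq p(B)\|f\|_{H^{s+m}},\qquad B\in\cF^m,\ f\in\cD(G).
\end{equation}
It is enough to consider $f\in\cR$, by density and the crude bound $\|B^\flat f\|_{L^\infty}\lesssim\sup_z\|B_zf\|_{H^n}\leq p(B)\|f\|_{H^{n+m}}$.

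\medskip

\noindent\textbf{Case of $s>0$.}
For $j\in\bN_0$, let $P_j$ be the spectral projection of $\Lambda$ for the interval $[2^j,2^{j+1})$. Fix $l\in\bN_0$ with $m+2l\geq2n$, and let $k\in\bN_0$. By \eqref{eq_chain}, the operator $\Lambda^{2k}B^\flat\Lambda^{2l}$ is the diagonal of a family in $\cF^{m+2k+2l}$ which depends continuously on $B$. Lemma \ref{lem_band}, applied to this family and to the function $\Lambda^{-2l}P_jf$, yields
$$
\|\Lambda^{2k}B^\flat P_jf\|_{L^2}\leq p(B)\,2^{j(m+2k)}\|P_jf\|_{L^2}.
$$
Consequently,
$$
2^{is}\|P_iB^\flat P_jf\|_{L^2}\leq p(B)\;2^{(i-j)(s-2k)}\;2^{j(s+m)}\|P_jf\|_{L^2}.
$$
Take $k=0$ if $i\leq j$, and $k=\lceil s\rceil$ if $i>j$. The middle factor is then at most $2^{-s|i-j|}$. Convolution with this summable sequence is bounded on $\ell^2$, and \eqref{eq_goal} follows.

\medskip

\noindent\textbf{Case of $s\leq0$.}
By Lemma \ref{lem_C} (2), the family $C=\Lambda^{-2}B$ lies in $\cF^{m-2}$. Since $B=C-\sum_jY_jY_jC$, formula \eqref{eq_chain} gives
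$$
B^\flat=\Big(C+\sum_j\partial_{Y_j}(Y_jC)\Big)^\flat-\sum_jY_j\,(Y_jC)^\flat.
$$
The first family on the right is in $\cF^{m-(1-\delta)}$, the families $Y_jC$ are in $\cF^{m-1}$, and all of them depend continuously on $B$.

Suppose that \eqref{eq_goal} is known for all $m$ and all $s>s_0$, and let $s>s_0-(1-\delta)$. Then the first diagonal maps $H^{s+m}$ to $H^{s+1-\delta}\subset H^s$, and each $(Y_jC)^\flat$ maps $H^{s+m}$ to $H^{s+1}$, with norms at most $p(B)$. So \eqref{eq_goal} holds for all $m$ and all $s>s_0-(1-\delta)$. As $\delta<1$, induction from $s_0=0$ reaches every $s$. \qed

\section{The calculus}
\label{sec_calculus}

We now prove Theorem \ref{thm_comm} by applying Proposition \ref{prop_diag} twice.

\subsection{From symbols to commutators}

Let $\sigma\in S^m$, and let $A^\sigma_z=\Op(\sigma(z,\cdot))$ be the Fourier multiplier obtained by freezing $\sigma$ at $z$. For $f\in\cD(G)$, the Fourier series of $A^\sigma_zf$ and its $z$-derivatives converge in every $H^s$, uniformly in $z$, by \eqref{eq_plancherel}. So $A^\sigma$ is a family. Termwise differentiation and \eqref{eq_L} give
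$$
\partial_YA^\sigma=A^{Y\sigma},\qquad L_{\tau_{ij}}A^\sigma=\sum_k\tau_{ik}\,A^{\Delta^\tau_{kj}\sigma}.
$$
Both kinds of letters commute with left multiplication by a function. Hence, by \eqref{eq_maps}, each $WA^\sigma$ is a finite sum of families $\phi A^{\sigma'}$, where $\phi\in\cR$ is fixed and $\sigma'\in S^{m+[W]}$ depends continuously on $\sigma$. With \eqref{eq_plancherel}, this shows that $\sigma\mapsto A^\sigma$ is continuous from $S^m$ to $\cF^m$.

The diagonal $(A^\sigma)^\flat$ extends $\Op(\sigma)$ to $\cD(G)$. By Proposition \ref{prop_diag}, $\Op$ is therefore continuous from $S^m$ to $\cO^m$, for every $m$.

Now let $W$ be a word in the letters $L_q$ and $M_Y$. By \eqref{eq_L}, \eqref{eq_M} and \eqref{eq_maps}, we have $W\Op(\sigma)=\Op(\sigma_W)$, where $\sigma_W\in S^{m+[W]}$ depends continuously on $\sigma$. This holds on $\cR$, hence on $\cD(G)$ by density. Thus $\Psi^m\subset\cC^m$ continuously.

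\subsection{From commutators to symbols}

Let $T\in\cC^m$ and $x_0\in G$. Consider the family of translates
$$
B_z=U_gTU_g^{-1},\qquad g=zx_0^{-1}.
$$
It has the required smoothness because $T$ is continuous on $\cD(G)$. Differentiating $B_{\exp(tY)z}=U_{\exp(tY)}B_zU_{\exp(tY)}^{-1}$ at $t=0$ gives $\partial_YB=-M_YB$. Derivatives in the parameter commute with all the operations $L_q$ and $M_{Y'}$. Hence any word in the letters $L_q,\partial_Y$ acts on $B$, up to sign, as a word of the same degree in the letters $L_q,M_Y$. By Lemma \ref{lem_C} (3), $B\in\cF^m$, and each seminorm of $B$ is bounded by a continuous seminorm of $T\in\cC^m$, uniformly in $x_0$.

The diagonal of this family is $B^\flat f(x)=T\{f(xx_0^{-1}\,\cdot)\}(x_0)$. In particular,
$$
B^\flat\pi(x)=\pi(x)\pi(x_0)^*(T\pi)(x_0)=\pi(x)\,\sigma_T(x_0,\pi).
$$
So $B^\flat$ is the Fourier multiplier with symbol $\sigma_T(x_0,\cdot)$. By \eqref{eq_plancherel} and Proposition \ref{prop_diag}, there is a continuous seminorm $p_m$ on $\cC^m$ such that
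\begin{equation}
\label{eq_sup}
\sup_{(x_0,\pi)\in G\times\Gh}\jp\pi^{-m}\|\sigma_T(x_0,\pi)\|\leq p_m(T).
\end{equation}

By \eqref{eq_D}, \eqref{eq_M} and Lemma \ref{lem_C}, each $Y_x^\beta\Delta^{\tau_1}_{i_1j_1}\cdots\Delta^{\tau_a}_{i_aj_a}\sigma_T$ is the symbol of an operator in $\cC^{m-\rho a+\delta|\beta|}$ which depends continuously on $T$. Applying \eqref{eq_sup} to these operators bounds all the seminorms \eqref{eq_seminorms} of $\sigma_T$. Thus $\cC^m\subset\Psi^m$ continuously, and Theorem \ref{thm_comm} is proved. \qed

\begin{proof}[Proof of Theorem \ref{thm_main}, Part 1]
The spaces $\cC^m$ have properties (1) and (5) of Definition \ref{def_calculus} by construction, and properties (2)--(4) by Lemma \ref{lem_C}. By Theorem \ref{thm_comm}, they are the Fr\'echet spaces $\Psi^m$.
\end{proof}

\section{The H\"ormander classes}
\label{sec_hormander}

In this section we assume $\rho\geq1-\delta$. We first remove all reference to the group law from Theorem \ref{thm_comm}. This allows us to replace $G$ locally by a torus, where the symbols can be compared directly.

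\subsection{Commutators with arbitrary functions and vector fields}

\begin{lemma}
\label{lem_smooth_comm}
If $T\in\Psi^m$, then $L_qT\in\Psi^{m-\rho}$ for every $q\in\cD(G)$, and $M_VT\in\Psi^{m+\delta}$ for every smooth vector field $V$.
\end{lemma}

\begin{proof}
Extend $q$ to a function in $C_c^\infty(\bR^N)$, and write $q=\int h(\xi)e_\xi\,d\xi$, where $h$ is a Schwartz function and $e_\xi(x)=e^{i\xi\cdot x}$. Integrating the $t$-derivative of $e_{(1-t)\xi}Te_{t\xi}$ over $[0,1]$ gives $L_{e_\xi}T$. Hence
$$
L_qT=i\sum_{k=1}^N\int_{\bR^N}\int_0^1\xi_k\,h(\xi)\;e_{(1-t)\xi}\,(L_{q_k}T)\,e_{t\xi}\;dt\,d\xi.
$$
Here $L_{q_k}T\in\Psi^{m-\rho}$. The map $\xi\mapsto e_\xi\in\Psi^0$ is continuous, and each seminorm of $e_\xi$ grows at most polynomially. By the continuity of composition, the integral converges in the Fr\'echet space $\Psi^{m-\rho}$.

For the second assertion, write $V=\sum_jv_jY_j$ with $v_j\in\cD(G)$. Then
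$$
M_VT=\sum_j\big(v_jM_{Y_j}T-(L_{v_j}T)Y_j\big)\in\Psi^{m+\delta}+\Psi^{m+1-\rho}=\Psi^{m+\delta}.\qedhere
$$
\end{proof}

We say that an operator is \emph{supported in} an open set $U$ if its Schwartz kernel is supported in $K\times K$ for some compact set $K\subset U$.

\begin{corollary}
\label{cor_transfer}
Let $\kappa:U\to U'$ be a diffeomorphism between open subsets of connected compact Lie groups $G$ and $G'$. If $T\in\Psi^m(G)$ is supported in $U$, then its transfer $T'$ by $\kappa$ belongs to $\Psi^m(G')$.
\end{corollary}

\begin{proof}
Let $K$ be as above, and let $W'$ be a word on $G'$. The operator $W'T'$ does not change if the functions and vector fields in $W'$ are multiplied by a cut-off in $C_c^\infty(U')$ equal to $1$ near $\kappa(K)$. Pull the results back to $G$. Then $W'T'$ is the transfer of an iterated commutator of $T$ with smooth functions and vector fields. This commutator is supported in $U$, and lies in $\cO^{m+[W']}$ by Lemma \ref{lem_smooth_comm}. Sobolev spaces are locally invariant under diffeomorphisms, so $W'T'\in\cO^{m+[W']}$ on $G'$. Theorem \ref{thm_comm} for $G'$ concludes the proof.
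\end{proof}

\subsection{The torus}

We regard $Q=(0,2\pi)^n$ as an open subset of both $\bR^n$ and $\bT^n=\bR^n/2\pi\bZ^n$.

\begin{lemma}
\label{lem_torus}
An operator $T$ supported in $Q$ belongs to $\Psi^m_{\rho,\delta}(\bT^n)$ if and only if it belongs to $\Psi^m_{\rho,\delta}(\bR^n)$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(Q)$ equal to $1$ near the compact set $K$. Under either hypothesis, $T$ is continuous on smooth functions, so we may set
$$
a_T(x,\xi)=e^{-ix\cdot\xi}\,T(\chi e_\xi)(x),\qquad x,\xi\in\bR^n,
$$
where again $e_\xi(x)=e^{i\xi\cdot x}$. This function is smooth, grows at most polynomially, and vanishes for $x\notin K$. Fourier inversion gives $T=a_T(x,D)$. Since an operator determines its symbol, $T\in\Psi^m_{\rho,\delta}(\bR^n)$ exactly when $a_T$ satisfies \eqref{eq_euclid}.

The representations of $\bT^n$ are sums of the characters $e_k$, $k\in\bZ^n$. By \eqref{eq_symbol}, the symbol of $T$ on $\bT^n$ is $\sigma_T(x,e_k)=a_T(x,k)$, and $\Delta_{e_l}$ acts on it as the finite difference with step $l$. If $a_T$ satisfies \eqref{eq_euclid}, writing finite differences as integrals of derivatives shows that $\sigma_T\in S^m(\bT^n)$.

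Conversely, let $T\in\Psi^m(\bT^n)$. Differentiating the definition of $a_T$ gives
$$
\partial_\xi^\alpha a_T=i^{|\alpha|}a_{T_\alpha},\qquad T_\alpha:=L_{\chi x_1}^{\alpha_1}\cdots L_{\chi x_n}^{\alpha_n}T,
$$
and $T_\alpha\in\Psi^{m-\rho|\alpha|}(\bT^n)$ by Lemma \ref{lem_smooth_comm}. Write $\xi=k+\theta$ with $k\in\bZ^n$ and $\theta\in[0,1]^n$. Then $a_{T_\alpha}(x,\xi)$ is the value at $(x,e_k)$ of the symbol of $(\chi e_{-\theta})\,T_\alpha\,(\chi e_\theta)$ on $\bT^n$. As $\theta$ varies, these operators stay bounded in $\Psi^{m-\rho|\alpha|}(\bT^n)$, by the continuity of composition. The bounds on the $x$-derivatives of their symbols give \eqref{eq_euclid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, Part 2]
Let $U$ be a chart and $\phi,\psi\in C_c^\infty(U)$. We may shrink $U$ around the supports, and compose the chart with a translation and a dilation, which preserve $\Psi^m_{\rho,\delta}(\bR^n)$. So we may assume that the image of $U$ lies in $Q$. Corollary \ref{cor_transfer}, used in both directions between $G$ and $\bT^n$, and Lemma \ref{lem_torus} then show that
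$$
\phi T\psi\in\Psi^m_{\rho,\delta}(G)\quad\Longleftrightarrow\quad\phi T\psi,\mbox{ read in the chart, is in }\Psi^m_{\rho,\delta}(\bR^n).
$$
If $T\in\Psi^m_{\rho,\delta}(G)$, the left-hand side always holds by Part 1. Hence $T\in\Psi^m_{\rho,\delta}(G,loc)$.

Conversely, let $T\in\Psi^m_{\rho,\delta}(G,loc)$. The sets $U\times U$, with $U$ a chart, cover the compact space $G\times G$. So there is a finite smooth partition of unity $(\phi_i)$ on $G$ such that any two of the supports lie in a common chart. Then $T=\sum_{i,j}\phi_iT\phi_j$ belongs to $\Psi^m_{\rho,\delta}(G)$.
\end{proof}

\end{document}
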